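\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ep}{\varepsilon}
\newcommand{\ha}{\widehat{a}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Weak nonvanishing and log minimal models]
{On weak nonvanishing and existence of log minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Birkar's theorem that weak nonvanishing in dimension $d$ implies the
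minimal model conjecture in dimension $d$, for lc pairs with real boundaries over any base.
Special termination is replaced by a convexity argument on log discrepancies.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero, and the terminology is
explained in section 2. A pair $(X/Z,B)$ is \emph{pseudo-effective} when $K_X+B$ is
pseudo-effective$/Z$, and \emph{effective} when $K_X+B\equiv M/Z$ with $M\ge 0$. This paper is about
the relation between the following two statements.

\begin{conj}[Minimal model]\label{c-mm}
A lc pair $(X/Z,B)$ has a log minimal model when it is pseudo-effective, and a Mori fibre space
otherwise.
\end{conj}

\begin{conj}[Weak nonvanishing]\label{c-nv}
Every pseudo-effective $\Q$-factorial dlt pair $(X/Z,B)$ is effective.
\end{conj}

Our aim is a simpler proof of the main theorem of Birkar's paper \cite{B2}.

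\begin{thm}[Birkar]\label{t-main}
If Conjecture \ref{c-nv} holds in dimension $d$, then so does Conjecture \ref{c-mm}. In that case,
every LMMP$/Z$ with scaling of an ample$/Z$ divisor on a $\Q$-factorial dlt pair $(X/Z,B)$ of
dimension $d$ terminates. So finitely many divisorial contractions and log flips lead from such a
pair to a log minimal model or a Mori fibre space.
\end{thm}

It will follow from the next two results. In the first, $\sigma_E$ is Nakayama's asymptotic order of
vanishing over $Z$. The second is essentially \cite[Corollary 1.7]{B2}.

\begin{thm}\label{t-linear}
Let $(X/Z,B+C)$ be a lc pair, where $B,C\ge 0$ and $C$ is $\R$-Cartier. Suppose that $(X/Z,B)$ has a
weak lc model. Then there is $\delta>0$ such that, for every prime divisor $E$ over $X$, the function
$t\mapsto \sigma_E(K_X+B+tC)$ is finite and affine on $[0,\delta]$.
\end{thm}

\begin{thm}\label{t-effective}
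If Conjecture \ref{c-mm} holds in all dimensions less than $d$, then every effective lc pair of
dimension $d$ has a log minimal model.
\end{thm}

The original proof \cite{B1,B2} and its later variants \cite{B3,HL,LT} go through special
termination \cite{F-st}. A sequence of log flips is restricted to a lc centre, and the restricted
maps are shown to become isomorphisms in codimension one. They are then lifted to an LMMP with
scaling on a $\Q$-factorial model. This LMMP is stopped by a termination theorem
(\cite[Theorem 1.5]{B2}, \cite[Theorem 4.1]{B3}), whose proof lifts it again in order to match it
with a log minimal model. That theorem needs scaling numbers which do not attain their limit, so a
special LMMP has to be built beforehand \cite[Lemma 4.1]{B2}.

None of these constructions occurs below. We take log minimal models $X_i$ of $(X/Z,B+t_iC)$ with
$t_i\to 0$, and we do not connect them by flips. As functions of $t$, the log discrepancies
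$a(E,X_i,B_i+tC_i)$ are supporting lines of a convex function. Unlike the property of being an LMMP,
this property survives restriction to a component of $\rddown{B}$, since it is just a system of
inequalities between divisors. Induction and Theorem \ref{t-linear} then show that the restricted
lines eventually coincide (Proposition \ref{p-chain}). We also do without the polytope of nef
boundaries, weak Zariski decompositions and generalised pairs. The results we quote are listed in
section 2. The only deep one is the LMMP with big boundary \cite{BCHM}, which \cite{B2} uses as well.

Several ideas are borrowed. The boundaries $(B+tM)^{\le 1}$ and the passage to an infimum through a
sequence of models come from \cite[Proposition 3.4]{B1}. Proposition \ref{p-rays} is a form of
Shokurov's argument on extremal rays \cite{Sh2} (cf. \cite[Proposition 3.2]{B2}), and step 2 of
Proposition \ref{p-chain} is what remains of his notion of difficulty (cf. \cite{F-st}). Comparing
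models rather than flips along $\rddown{B}$ is done in \cite[section 4]{BCHM} for boundaries with an
ample part. Theorem \ref{t-linear} is a numerical counterpart of the termination theorem mentioned
above; for klt pairs and ample $C$ compare also \cite{L}.

A recent preprint of OpenAI \cite{OAI} constructs minimal models of projective lc pairs with rational
boundary unconditionally, and Hacon and Wang \cite{HW} adapt the method to K\"ahler klt pairs. That
route is much longer. It rests on normalised volumes, boundedness of Fano varieties and reduction to
positive characteristic. Moreover, it reaches lc pairs through \cite{LT,TX}, which build on the
arguments simplified here. We do not use it.

\section{Basics}

In a \emph{pair} $(X/Z,B)$, the morphism $X\to Z$ is projective, both varieties are normal and
quasi-projective, $B$ has real coefficients in $[0,1]$, and $K_X+B$ is $\R$-Cartier. Unless another
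base is named, models, curves, the LMMP, the relations $\equiv$ and $\sim_\R$, and all notions of
positivity are taken over $Z$, and we often drop $Z$ from the notation. The letter $E$ denotes a prime
divisor on some birational model of $X$, and $a(E,X,B)$ is its log discrepancy. For an $\R$-Cartier
divisor $D$, $\mult_E D$ is the coefficient of $E$ in the pullback of $D$.

\begin{defn}[cf. \cite{B2,B3}]\label{d-models}
Let $(X,B)$ be lc and let $X\bir Y$ be birational. Let $B_Y$ be the birational transform of $B$ plus
all prime divisors of $Y$ which are exceptional$/X$. If $K_Y+B_Y$ is $\R$-Cartier, we call $(Y,B_Y)$ a
\emph{log birational model}. Suppose in addition that
$$
a(E,X,B)\le a(E,Y,B_Y)\quad\text{for all $E$.}
$$
Then $(Y,B_Y)$ is a \emph{weak lc model} if $K_Y+B_Y$ is nef. Now let $(Y,B_Y)$ be $\Q$-factorial dlt,
and let the inequality be strict for each $E$ on $X$ which is exceptional$/Y$. We then speak of a
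\emph{log minimal model} if $K_Y+B_Y$ is nef, and of a \emph{Mori fibre space} if $Y$ has a
$(K_Y+B_Y)$-negative extremal contraction to a variety of smaller dimension.
\end{defn}

We use the following standard results.

\smallskip\noindent
(F1) \emph{Negativity} \cite[Lemma 3.39]{KM}. Let $p\colon W\to X$ be a projective birational morphism
of normal varieties. If $-N$ is nef$/X$ and $p_*N\ge 0$, then $N\ge 0$ and $\Supp N$ is a union of
fibres of $p$.

\smallskip\noindent
(F2) \emph{Cone theorem} \cite[Theorem 1.1]{F-cone}. If $(X,B)$ is lc, each $(K_X+B)$-negative extremal
ray $R$ contains a curve $\Gamma$ with $(K_X+B)\cdot\Gamma\ge -2\dim X$. The ray can be contracted, and
line bundles which are numerically trivial on $R$ descend along the contraction.

\smallskip\noindent
(F3) \emph{Steps of the LMMP} (\cite[Corollary 1.4.1]{BCHM}, \cite[section 3.7]{KM}). For
$\Q$-factorial dlt pairs, divisorial contractions and log flips exist and give $\Q$-factorial dlt
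pairs. If such a step is an isomorphism at the generic point of the centre of $E$, it preserves the
log discrepancy of $E$. Otherwise it strictly increases it.

\smallskip\noindent
(F4) \emph{Scaling} \cite[Corollary 1.4.2]{BCHM}. Let $(X,B)$ be $\Q$-factorial dlt, and let $H\ge0$ be
ample with $K_X+B+H$ lc and nef. One can run an LMMP $X=X_1\bir X_2\bir\cdots$ on $K_X+B$ \emph{with
scaling of $H$}. This means that the $i$-th ray is trivial on $K_{X_i}+B_i+\lambda_iH_i$, where
$\lambda_i$ is the least $t\ge0$ such that $K_{X_i}+B_i+tH_i$ is nef. We have
$1=\lambda_0\ge\lambda_1\ge\cdots$, and $X_i$ is a weak lc model of $(X,B+tH)$ for
$t\in[\lambda_i,\lambda_{i-1}]$. The LMMP terminates if $B\sim_\R B'$ for a big $B'$ with $(X,B')$ klt.

Such a $B'$ exists when $B\ge A\ge 0$ for an ample $A$, and it persists under steps of the LMMP on
$K_X+B$. Applying this to $B+\ep H$ shows that, for any $B$, an infinite LMMP with scaling of $H$ has
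$\lambda_i\to 0$.

\smallskip\noindent
(F5) \emph{Adjunction} (\cite[section 3.9]{F-lt}, \cite[section 3]{Sh1}). The lc centres of a dlt pair
$(X,B)$ are the irreducible components of the intersections of components of $\rddown{B}$. A component
$S$ of $\rddown{B}$ is normal, and $K_S+B_S=(K_X+B)|_S$ defines a dlt pair whose lc centres are those
of $(X,B)$ properly contained in $S$. If the coefficients of $B$ lie in a set $I$ satisfying the
descending chain condition (DCC), then those of $B_S$ lie in a DCC set depending only on $I$.

\smallskip\noindent
(F6) \emph{Finiteness} \cite[Proposition 2.36]{KM}. If $(X,B)$ is klt, only finitely many $E$ have
$a(E,X,B)<1$.

\smallskip
We recall Nakayama's function \cite[Chapter III]{N}. For a big $\R$-Cartier divisor $D$, let
$\sigma_E(D)$ be the infimum of $\mult_ED'$ over all $0\le D'\sim_\R D$. This extends to
pseudo-effective $D$ by
$$
\sigma_E(D)=\lim_{\ep\to0^+}\sigma_E(D+\ep H)\in[0,\infty],
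$$
where $H$ is any big $\R$-Cartier divisor. The limit exists and is independent of $H$, because adding
$G\ge0$ to a big divisor raises $\sigma_E$ by at most $\mult_EG$. Taking $H$ ample shows that
$\sigma_E(D)=0$ if $D$ is nef. For a pseudo-effective pair we put
$$
\ha(E,X,B)=a(E,X,B)+\sigma_E(K_X+B).
$$

Given birational pairs, we say that $(X,B)$ \emph{dominates} $(Y,\Delta)$ if
$a(E,X,B)\le a(E,Y,\Delta)$ for all $E$, with equality when $E$ is a divisor on $Y$. For instance, a lc
pair dominates each of its weak lc models, since the extracted divisors have log discrepancy $0$ on
both sides.

\begin{lem}\label{l-dom}
Suppose that $(X,B)$ dominates $(Y,\Delta)$.
\begin{enumerate}
\item If one of the pairs is pseudo-effective, then so is the other, and
$\ha(E,X,B)=\ha(E,Y,\Delta)$. In particular, $\ha(E,X,B)=a(E,Y,\Delta)$ if $K_Y+\Delta$ is nef.
\item If $(X,B)$ is $\Q$-factorial dlt and $X\to Y$ is a morphism, then after finitely many steps of
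an LMMP$/Y$ on $K_X+B$, this divisor becomes the pullback of $K_Y+\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On a common resolution $p\colon W\to X$, $q\colon W\to Y$ we have
$p^*(K_X+B)=q^*(K_Y+\Delta)+N$, where $\mult_EN=a(E,Y,\Delta)-a(E,X,B)$. So $N$ is effective and
exceptional$/Y$. Let $D=K_Y+\Delta$ and let $H$ be ample on $Y$. The effective divisors $\R$-linearly
equivalent to $q^*(D+\ep H)+N$ are exactly the $q^*D'+N$ with $0\le D'\sim_\R D+\ep H$. Since $q^*H$ is
big, $q^*D+N$ is pseudo-effective if and only if $D$ is, and then
$\sigma_E(q^*D+N)=\sigma_E(D)+\mult_EN$. The same reasoning applies to $p$ and $K_X+B$, with no
exceptional term, and the claim follows.

(2) Work over $Y$, and let $N\ge0$ be $K_X+B$ minus the pullback of $K_Y+\Delta$. By (1),
$\sigma_E(K_X+B)=\mult_EN$. Take $H$ as in (F4), and $t>0$ so small that $\sigma_E(K_X+B+tH)>0$ for
every component $E$ of $N$. The LMMP with scaling of $H$ reaches a weak lc model of $(X/Y,B+tH)$. By
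(1), each component of $N$ has larger log discrepancy there than on $(X,B+tH)$, so it has been
contracted.
\end{proof}

\begin{rem}\label{r-smooth}
Let $W\to X$ be a log resolution of a lc pair $(X,B)$. The log birational model $(W,B_W)$ dominates
$(X,B)$, and it is effective if $(X,B)$ is. The two pairs have the same log birational models. They
also have the same weak lc models: by Lemma \ref{l-dom} (1) and the inequality $\ha\ge a$, these are
the log birational models which are nef and whose log discrepancies equal $\ha$. Finally, Lemma
\ref{l-dom} (2) turns $(W,B_W)$ into a $\Q$-factorial dlt log birational model $(X',B')$ with a crepant
morphism $X'\to X$. This is the usual \emph{dlt blowup}, due to Hacon (cf. \cite[section 3]{B3}).
\end{rem}

\section{Extremal rays}

In this section we perturb a boundary which has a log minimal model. No conjecture is assumed.

\begin{prop}\label{p-rays}
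Let $X/Z$ be smooth of dimension $d$, let $\Sigma$ be a reduced simple normal crossing divisor, and
put $\mathcal L=\{\Delta\mid 0\le\Delta\le\Sigma\}$. Let $B\in\mathcal L$, and suppose that some LMMP
on $K_X+B$ ends with a log minimal model. Then the following holds for all $\Delta\in\mathcal L$ close
enough to $B$. If $K_X+\Delta$ is pseudo-effective and $\Delta\ge A\ge0$ for an ample $A$, then some
LMMP on $K_X+\Delta$ ends with a log minimal model $(Y,\Delta_Y)$ such that $(Y,B_Y)$ is a weak lc
model of $(X,B)$.
\end{prop}

\begin{proof}
Let $X\bir X'$ be the given LMMP. It has finitely many steps, so for small $\eta>0$ these are also
steps of an LMMP on $K_X+\Theta$ for every $\Theta$ in $\mathcal L'=B+\eta(\mathcal L-B)$.

Let $\mathcal A$ be the smallest rational affine space of divisors containing $B$. A coefficient of
$B$ equal to $0$ or $1$ is constant on $\mathcal A$, so $\mathcal L'$ contains a neighbourhood of $B$
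in $\mathcal A$. In this neighbourhood choose a rational simplex of full dimension with $B$ in its
interior. Let $B^j$ be its vertices and $r_j>0$ the barycentric coordinates of $B$. The $r_j$ are
linearly independent over $\Q$, as a relation would place $B$ in a smaller rational affine space.

Choose an integer $m>0$ such that all $m(K_{X'}+B^j_{X'})$ are Cartier. Only finitely many of the
numbers $\sum r_jn_j/m$, with integers $n_j\ge-2dm$, are less than $1$. So there is $\alpha>0$ such
that none of them lies in $(0,\alpha)$. Fix $u\in(0,1)$ with $(1-u)\alpha>2du$. Every
$\Delta\in\mathcal L$ near $B$ can be written as $(1-u)B+u\Theta$ with $\Theta\in\mathcal L'$.

Continue from $X'$ by an LMMP on $K_{X'}+\Delta_{X'}$ with scaling of an ample divisor. By (F4) it ends
with a log minimal model $Y$. It suffices to show that each model $V$ between $X'$ and $Y$ has the
following properties:
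\begin{itemize}
\item $(V,B_V)$ is crepant to $(X',B_{X'})$, so that $K_V+B_V$ is nef;
\item $(V,\Theta_V)$ and all $(V,B^j_V)$ are lc, and all $m(K_V+B^j_V)$ are Cartier.
\end{itemize}
They hold on $X'$. Assume them on $V$, and let $\Gamma$ be a curve of least degree in the next
extremal ray, with respect to an ample Cartier divisor. By (F2), each of $K_V+\Theta_V$ and
$K_V+B_V^j$ has degree at least $-2d$ on $\Gamma$. Hence $(K_V+B_V)\cdot\Gamma$ is either $0$ or at
least $\alpha$. The second case would give $(K_V+\Delta_V)\cdot\Gamma\ge(1-u)\alpha-2du>0$, which is
false. So $(K_V+B_V)\cdot\Gamma=0$. It follows that $(K_V+\Theta_V)\cdot\Gamma<0$ and, by linear
independence, that $(K_V+B_V^j)\cdot\Gamma=0$ for all $j$. By (F2) and (F3) the properties pass to the
next model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-linear}]
Since $a(E,X,B+tC)$ is affine in $t$, we may prove the claim for $\ha(E,X,B+tC)$. By Remark
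\ref{r-smooth} and Lemma \ref{l-dom} (1), we can pass to a log resolution, replacing $C$ by its
birational transform. So we assume that $(X,B+C)$ is log smooth and that $X$ has a morphism to a weak
lc model of $(X,B)$. By Lemma \ref{l-dom} (2), some LMMP on $K_X+B$ ends with a log minimal model.

Let $H$ be a general very ample divisor. By Proposition \ref{p-rays} there is $\delta>0$ such that, for
each $\ep\in(0,\delta]$, the boundaries $B$ and $B+\delta C+\ep H$ have a common weak lc model $Y$,
obtained by an LMMP. Then $Y$ is a weak lc model along the whole segment joining them. By Lemma
\ref{l-dom} (1), for $u\in[0,1]$ we get
$$
\ha\bigl(E,X,B+u(\delta C+\ep H)\bigr)=a\bigl(E,Y,B_Y+u(\delta C_Y+\ep H_Y)\bigr).
$$
The right side is affine in $u$, and lies between $0$ and the finite number
$a(E,Y,B_Y)=\ha(E,X,B)$. As $\ep\to0$, the left side tends to $\ha(E,X,B+u\delta C)$, which is
therefore finite and affine in $u$.
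\end{proof}

\begin{cor}\label{c-term}
Let $(X,B)$ be a lc pair which has a weak lc model or is not pseudo-effective. Then Conjecture
\ref{c-mm} holds for $(X,B)$. If the pair is $\Q$-factorial dlt, every LMMP on $K_X+B$ with scaling of
an ample divisor $H$ terminates.
\end{cor}

\begin{proof}
The first claim follows by applying the second to a dlt blowup. Suppose that the LMMP is infinite. Then
$0<\lambda_i\to0$ by (F4), so $(X,B)$ is pseudo-effective and has a weak lc model. Take $\delta$ from
Theorem \ref{t-linear} with $C=H$. Infinitely many $i$ satisfy $\lambda_i<\lambda_{i-1}\le\delta$. For
these $i$, the affine functions $a(E,X_i,B_i+tH_i)$ and $\ha(E,X,B+tH)$ on $[0,\delta]$ agree on
$[\lambda_i,\lambda_{i-1}]$, hence also at $t=0$. So infinitely many of the $(X_i,B_i)$ have the same
log discrepancies, contrary to (F3).
\end{proof}

\section{Chains and log minimal models}

\begin{defn}[Chain]\label{d-chain}
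Let $(X_i/Z,B_i)$, $i\ge1$, be pairs with the same function field over $Z$. Let $C_i\ge0$ be
$\R$-Cartier divisors on the $X_i$, and let $t_1>t_2>\cdots$ tend to $0$. Put
$$
a_i(E,t)=a(E,X_i,B_i)-t\mult_EC_i,
$$
which is the log discrepancy of $E$ for $B_i+tC_i$. These data form a \emph{chain} if, for all $i,j$:
\begin{enumerate}
\item $(X_i,B_i)$ and $(X_i,B_i+t_iC_i)$ are dlt with the same lc centres, and $K_{X_i}+B_i+t_iC_i$ is
nef;
\item $X_i\bir X_j$ is an isomorphism at the generic point of each lc centre of $(X_i,B_i)$, and takes
it to a lc centre of $(X_j,B_j)$;
\item the coefficients of $B_i$ lie in a DCC set independent of $i$;
\item $a_j(E,t_i)\le a_i(E,t_i)$ for all $E$.
\end{enumerate}
\end{defn}

Condition (4) says that the line $a_i(E,\cdot)$ supports the convex function $\sup_ja_j(E,\cdot)$ at
$t_i$. We record two consequences of the definition.

\begin{rem}[Monotonicity]\label{r-mono}
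For $j<i$, the affine function $a_i(E,\cdot)-a_j(E,\cdot)$ is nonnegative at $t_i$ and nonpositive at
$t_j>t_i$. Hence it is nonnegative on $[0,t_i]$, and if it vanishes at $0$ then it vanishes
identically.
\end{rem}

\begin{rem}[Restriction]\label{r-res}
A component $S$ of $\rddown{B_1}$ is, by (2), a component $S_i$ of each $\rddown{B_i}$, and it is not a
component of $C_i$. We claim that the pairs $(S_i,B_{S_i})$ given by adjunction form a chain with the
divisors $C_i|_{S_i}$ and the same $t_i$. Conditions (1)--(3) follow from (F5). For (4), take a common
resolution $p_i\colon W\to X_i$, $p_j\colon W\to X_j$ on which the transform $S_W$ of $S$ is smooth,
and put
$$
N_{ji}=p_j^*(K_{X_j}+B_j+t_iC_j)-p_i^*(K_{X_i}+B_i+t_iC_i).
$$
Then $\mult_EN_{ji}=a_i(E,t_i)-a_j(E,t_i)$, so (4) means that $N_{ji}\ge0$. The coefficient of $S_W$ in
$N_{ji}$ is zero, hence $N_{ji}|_{S_W}\ge 0$. By adjunction, $N_{ji}|_{S_W}$ is the divisor defined in
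the same way from $S_j$ and $S_i$. This proves the claim.
\end{rem}

\begin{prop}\label{p-chain}
Assume Conjecture \ref{c-mm} in dimensions at most $n$. In any chain of dimension $n$, the function
$a_i$ is independent of $i$ for $i\gg0$, and $K_{X_i}+B_i$ is nef for $i\gg 0$.
\end{prop}

\begin{proof}
The second claim follows from the first: if $a_i=a_j$ for all $j\ge i$, then $K_{X_i}+B_i+t_jC_i$ is
crepant to the nef divisor $K_{X_j}+B_j+t_jC_j$, and we let $j\to\infty$. We prove the first claim by
induction on $n$, the case $n=0$ being trivial.

\emph{Step 1.} We first treat divisors centred in $\rddown{B_1}$. By Remark \ref{r-res} and induction,
after dropping finitely many terms we have $N_{1i}|_{S_W}=0$ for every $i$ and every component $S$ of
$\rddown{B_1}$. So $\Supp N_{1i}$ misses $S_W$. Since $-N_{1i}$ is nef$/X_1$, this support is a union of
fibres of $p_1$ by (F1), hence it misses $p_1^{-1}(S)$. Therefore $a_1(E,t_i)=a_i(E,t_i)$ whenever the
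centre of $E$ on $X_1$ lies in $\rddown{B_1}$.

\emph{Step 2.} We find $l$ such that $(X_l,B_l+t_iC_l)$ dominates $(X_i,B_i+t_iC_i)$ for all $i\ge l$.
Let $\mathcal E$ be the set of those $E$ with $a_1(E,t_1)<1$ whose centre on $X_1$ is not in
$\rddown{B_1}$. It is finite by (F6), as $(X_1,B_1+t_1C_1)$ is klt outside $\rddown{B_1}$.

Suppose that $E$ is a divisor on infinitely many $X_i$. The sequence $1-a_i(E,0)$ is nonincreasing by
Remark \ref{r-mono}, and infinitely many of its terms are coefficients of the $B_i$. By the DCC it is
eventually constant, and then so is the function $a_i(E,\cdot)$. Thus we can choose $l$ such that
$a_l(E,\cdot)=a_i(E,\cdot)$ whenever $i\ge l$ and $E\in\mathcal E$ is a divisor on $X_i$.

If domination failed for some $i\ge l$, then by (4) some divisor $E$ on $X_i$ would have
$a_l(E,t_i)<a_i(E,t_i)$. Using $C_1\ge0$ and Remark \ref{r-mono}, we get
$$
a_1(E,t_1)\le a_1(E,t_i)\le a_l(E,t_i)<a_i(E,t_i)\le1.
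$$
By step 1 the centre of $E$ is not in $\rddown{B_1}$. So $E\in\mathcal E$, contrary to the choice
of $l$.

\emph{Step 3.} By step 2 and Lemma \ref{l-dom} (1), $K_{X_l}+B_l+t_iC_l$ is pseudo-effective for
$i\ge l$, and the function $f_E(t)=\ha(E,X_l,B_l+tC_l)$ satisfies $f_E(t_i)=a_i(E,t_i)$. Letting
$i\to\infty$, we see that $(X_l,B_l)$ is pseudo-effective, so it has a log minimal model by assumption.
By Theorem \ref{t-linear}, all the $f_E$ are affine on one interval $[0,\delta]$.

Take any $i>l$ with $t_{i-1}\le\delta$. The affine function $f_E-a_i(E,\cdot)$ on $[0,\delta]$ vanishes
at $t_i$, and by (4) it is nonnegative at $t_{i-1}$ and $t_{i+1}$. So it is zero, and $a_i$ does not
depend on $i$.
\end{proof}

The next lemma is the only place where the assumption in lower dimensions enters the proof of Theorem
\ref{t-effective}.

\begin{lem}\label{l-limit}
Assume Conjecture \ref{c-mm} in dimensions less than $d$. Let $(X,B+C)$ be a log smooth pair of
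dimension $d$, with $B,C\ge0$ and $(X,B)$ effective. Let $1>t_1>t_2>\cdots$ tend to $0$. Suppose that
for each $i$:
\begin{itemize}
\item some LMMP on $K_X+B+t_iC$ ends with a log minimal model $(X_i,B_i+t_iC_i)$, and
\item $K_{X_i}+B_i$ is nonnegative on every curve not contained in $\rddown{B_i}$.
\end{itemize}
Then $(X,B)$ has a weak lc model.
\end{lem}

\begin{proof}
Write $K_X+B\equiv M\ge0$. Each LMMP is negative on $M+t_iC$, so the divisors it contracts are
components of $M+C$. Since $t_i<1$, we have $\rddown{B+t_iC}=\rddown{B}$. By (F3), $X_i\bir X$ is an
isomorphism at the generic point of each lc centre of $(X_i,B_i+t_iC_i)$, and takes it to one of the
finitely many lc centres of $(X,B)$. Passing to a subsequence, we may assume that the same divisors are
contracted, and the same lc centres survive, for all $i$.

Now the $X_i$ form a chain. Conditions (1)--(3) are clear from the above. The $X_i$ are isomorphic in
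codimension one, so $N_{ji}$ is exceptional$/X_j$. As $-N_{ji}$ is nef$/X_j$, (F1) gives (4).

By Remark \ref{r-res} and Proposition \ref{p-chain} in dimension $d-1$, the divisor $K_{X_i}+B_i$ is nef
on each component of $\rddown{B_i}$ for $i\gg0$. So it is nef. Drop the remaining terms. By (F1), the
$(X_i,B_i)$ now all have the same log discrepancies, hence
$$
a(E,X,B+t_iC)\le a(E,X_i,B_i+t_iC_i)\le a(E,X_i,B_i)=a(E,X_1,B_1).
$$
Letting $i\to\infty$ shows that $(X_1,B_1)$ is a weak lc model of $(X,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-effective}]
\emph{Step 1.} Let $(X,B)$ be effective and lc of dimension $d$. By Corollary \ref{c-term} it is enough
to find a weak lc model. By Remark \ref{r-smooth} we may assume that $X$ is smooth, that
$K_X+B\equiv M\ge0$, and that $\Supp(B+M)$ has simple normal crossings. Fix a general very ample divisor
$H$. Write $B=\sum b_jD_j$ and $M=\sum m_jD_j$, and for $t\ge0$ put
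$$
B^t=(B+tM)^{\le1}=\sum\min\{1,b_j+tm_j\}D_j.
$$
Each $(X,B^t)$ is effective, since $K_X+B^t\equiv M+B^t-B\ge0$.

The path $t\mapsto B^t$ is continuous and piecewise affine, with finitely many pieces. If it is affine
on $[s,t]$, where $s<t$, then
$$
(1+t)(K_X+B^s)\equiv(1+s)(K_X+B^t)+(t-s)\sum_{D_j\subseteq\rddown{B^s}}(m_j+1-b_j)D_j.
$$
To see this, replace $K_X$ by $M-B$ and compare coefficients: those of $B^s$ and $B^t$ along $D_j$ are
either both $1$, or equal to $b_j+sm_j<1$ and $b_j+tm_j$. The last term above is effective and supported
in $\rddown{B^s}$. Pushing forward, we obtain for such $s,t$:
\begin{itemize}
\item[$(*)$] if $Y$ is obtained from $X$ by an LMMP and $K_Y+B^t_Y$ is nef, then $K_Y+B_Y^s$ is
nonnegative on every curve not contained in $\rddown{B^s_Y}$.
\end{itemize}
Let $\mathcal T$ be the set of $t\ge0$ such that $(X,B^t)$ has a weak lc model. For $t\in\mathcal T$,
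some LMMP on $K_X+B^t$ ends with a log minimal model, by Corollary \ref{c-term}. We show that
$0\in\mathcal T$ by applying Lemma \ref{l-limit} three times.

\emph{Step 2.} The set $\mathcal T$ is not empty. Indeed, for $t\gg0$ the effective divisor $M+B^t-B$ is
supported in $\rddown{B^t}$. By (F4), for each $\ep\in(0,1)$ some LMMP on $K_X+B^t+\ep H$ ends with a log
minimal model. So Lemma \ref{l-limit} applies to $B^t$ with $C=H$.

\emph{Step 3.} The number $\tau=\inf\mathcal T$ belongs to $\mathcal T$. If not, choose $u>\tau$ such
that the path is affine on $[\tau,u]$, and a sequence $u_i\in\mathcal T\cap(\tau,u)$ strictly decreasing
to $\tau$. With $C=B^u-B^\tau$ and $t_i=(u_i-\tau)/(u-\tau)$ we have $B^{u_i}=B^\tau+t_iC$. By $(*)$,
Lemma \ref{l-limit} applies to $B^\tau$ and $C$, a contradiction.

\emph{Step 4.} Suppose that $\tau>0$. Choose $s\in[0,\tau)$ close to $\tau$, so that the path is affine
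on $[s,\tau]$. Apply Proposition \ref{p-rays} to $B^\tau$ and $\Sigma=\Supp(B+M+H)$. For every small
$\ep>0$, some LMMP on $K_X+B^s+\ep H$ ends with a log minimal model $Y$ on which $K_Y+B_Y^\tau$ is nef.
By $(*)$, Lemma \ref{l-limit} applies to $B^s$ with $C=H$. So $s\in\mathcal T$, contrary to the
definition of $\tau$. Hence $\tau=0$, and $(X,B)=(X,B^0)$ has a weak lc model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
We prove both conclusions in each dimension $n\le d$ by induction, the case $n=0$ being trivial. By
Corollary \ref{c-term}, it suffices to find a weak lc model of every pseudo-effective lc pair $(X/Z,B)$
of dimension $n$. By Remark \ref{r-smooth} we may assume that the pair is log smooth.

Let $A$ be an abelian variety of dimension $d-n$. The pair $(X\times A/Z,B\times A)$ is log smooth of
dimension $d$, and its log canonical divisor is the pullback of $K_X+B$. So it is pseudo-effective, and
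Conjecture \ref{c-nv} gives $K_{X\times A}+B\times A\equiv M\ge0$. Restricting $M$ to $X\times\{x\}$ for
a general $x\in A$ shows that $(X/Z,B)$ is effective. By induction and Theorem \ref{t-effective}, it has
a log minimal model.
\end{proof}

\end{document}
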